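\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\step}{\bigskip$\bullet$\ }

\begin{document}

\begin{center}
{\Large\bf ON THE SCALAR LAPLACIAN AND THE}\\
\bigskip
{\Large\bf CONVERGENCE OF THE K\"AHLER-RICCI FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

On a compact K\"ahler manifold $X$ with $c_1(X)>0$, the normalized
K\"ahler-Ricci flow has no finite time singularities \cite{Ca}, but it
need not converge. Phong and Sturm \cite{PS} showed that a flow with
bounded curvature and diameter does converge if $X$ satisfies two
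stability conditions. The purpose of this paper is to give a short proof
of their theorem.

\medskip
Let $J$ be the complex structure of $X$, and let $d$ be the complex
dimension of its space of holomorphic vector fields. The two conditions
are the following.

\medskip
(A) The infimum of the Mabuchi energy over the K\"ahler metrics in
$c_1(X)$ is finite.

\medskip
(B) Any complex structure which is a $C^\infty$ limit of pull-backs of $J$
by diffeomorphisms of $X$ has at most $d$ linearly independent holomorphic
vector fields.

\bigskip
{\bf Theorem 1} (Phong and Sturm). {\it Let $(X,J)$ be a compact connected
complex manifold of dimension $n$, and let $g(t)$, $0\le t<\infty$, solve
the normalized K\"ahler-Ricci flow
$\dot g_{\bar kj}=-R_{\bar kj}+\mu g_{\bar kj}$ in the class $c_1(X)$.
Suppose that the Riemann curvature of $g(t)$ is bounded independently
of $t$.

\medskip
{\rm 1.} Under {\rm (A)}, the Sobolev norms
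$\|R_{\bar kj}-\mu g_{\bar kj}\|_{(s)}$, computed with $g(t)$, tend to $0$
as $t\to\infty$, for every $s\ge 0$.

\medskip
{\rm 2.} Suppose, in addition to {\rm (A)}, that {\rm (B)} holds and that
the diameter of $g(t)$ is bounded independently of $t$. Then $g(t)$ tends
to a K\"ahler-Einstein metric, at an exponential rate in every $C^l$ norm.}

\bigskip
Let $h$ be the Ricci potential with mean zero, and let
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of
$-\Delta=-g^{j\bar k}\pl_j\pl_{\bar k}$ on functions, repeated according to
multiplicity. We scale so that $\mu=1$, and write $\|\cdot\|$ for the $L^2$
norm. Our proof of part 2 rests on the following inequality for a single
metric.

\bigskip
{\bf Theorem 2.} {\it Let $g$ be a K\"ahler metric in $c_1(X)$ with
$h\not\equiv0$ and $(1-\ep)g\le\Ric\le(1+\ep)g$, where $0<\ep<1$. Suppose
that $\int_X(Wh)\,\om^n=0$ for all holomorphic vector fields $W$. Then}
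\begin{equation}\label{main}
\lambda_{d+1}(g)\ \le\ (1+\ep)^2\,
\max\Big\{\frac1{1-\ep}\,,\ \frac{\|\nabla h\|^2}{\|h\|^2}\Big\}.
\end{equation}

\medskip
This is the min-max principle, applied to the span of $1$, $h$, and the
divergences of the holomorphic vector fields. Along the flow, (A) makes
$\ep$ tend to $0$, while (B) keeps $\lambda_{d+1}$ above $1$ by a definite
amount. Thus $h$ satisfies a strict Poincar\'e inequality, and
$\|h\|$ decays exponentially. All higher derivatives, in both parts of
Theorem 1, are handled by a single integration by parts formula.

\medskip
We compare this with earlier work. The proof in \cite{PS} runs an induction
over the evolution equations of all covariant derivatives of $h$. It then
bounds from below the first positive eigenvalue of
$\bar\pl^\dagger\bar\pl$ on vector fields, by following the kernel and the
eigenvectors of this operator as the complex structure varies. Phong, Song,
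Sturm and Weinkove \cite{PSSW} removed the curvature assumption by means of
Perelman's estimates, but they take that eigenvalue bound as a hypothesis.

The idea of deducing decay from a strict Poincar\'e inequality for $h$ is
due to Chen and Tian \cite[\S10]{CT}. The closest arguments to ours are
those of Chen, Li and Wang \cite[\S4]{CLW} and Chen and Li
\cite[\S3.2]{CL}, who derive such an inequality from (B) by contradiction.
They take a weak limit of functions and carry to the limit their
orthogonality to the holomorphic vector fields. This again requires that
the holomorphic vector fields of the limit be limits of those of $J$.
Z.L. Zhang \cite{Z1} derives a weighted inequality from a gap in the
spectrum of Futaki's weighted Laplacian, which depends on $J$ and $h$ as
well as on $g$, and concludes with the estimates of Perelman and Yau. He
observes in \cite{Z2} that this gap persists when the dimension $d$ does
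not jump.

What we add is the explicit inequality (\ref{main}), which we have not seen
elsewhere. With it, no function or vector field has to be followed to a
limit, and the only perturbation theory left is the continuity of one
eigenvalue of the Riemannian Laplacian under $C^0$ convergence of metrics.
We need no uniform elliptic or Sobolev estimates, no Moser iteration, and
none of the estimates of Perelman or Yau. Besides textbook facts, we quote
only Shi's derivative estimates and the Riemannian compactness theorem, both
of which are also used in \cite{PS}.

\section{Part 1 of Theorem 1: integration by parts}

$\bullet$ We first fix the notation. The K\"ahler form is
$\om=\frac{\sqrt{-1}}{2\pi}g_{\bar kj}dz^j\wedge d\bar z^k\in c_1(X)$, so
that $\mu=1$ and $V=\int_X\om^n$ is constant. (Other conventions reduce to
this one on replacing $g(t)$ by $\mu g(t/\mu)$.) Define the tensor $T$ and
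the real function $h$ by
\begin{equation}\label{defh}
T_{\bar kj}=R_{\bar kj}-g_{\bar kj}=\pl_j\pl_{\bar k}h,
\qquad \int_Xh\,\om^n=0 .
\end{equation}
In particular $\Delta h=R-n$. Let $D$ be the Levi-Civita connection and
$\la\cdot,\cdot\ra$ the Hermitian $L^2$ product defined by $g$ and $\om^n$.
For a complex-valued function $f$ and a vector field $W$ of type $(1,0)$,
set $\nabla f=g^{j\bar k}\pl_{\bar k}f\,\pl_j$ and $\dv W=D_jW^j$. Then
$\Delta f=\dv\nabla f$ and
\begin{equation}\label{adj}
\la W,\nabla f\ra=\int_X(W\bar f)\,\om^n=-\la\dv W,f\ra .
\end{equation}
Since $R_{\bar kj}=-\pl_j\pl_{\bar k}\log\det g$, we have along the flow
\begin{equation}\label{evol}
\dot g=-T,\quad (\om^n)^{\displaystyle\cdot}=-(\Delta h)\,\om^n,\quad
\dot T_{\bar kj}=\pl_j\pl_{\bar k}R+T_{\bar kj},\quad
\dot\Gamma^p_{jl}=-g^{p\bar q}D_jT_{\bar ql}.
\end{equation}
All constants $C,C_m,\dots$ are independent of $t$.

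\step Condition (A) enters only through two well-known consequences, whose
proofs we recall. The second is the vanishing of the Futaki invariant
\cite{F,Mb}.

\bigskip
{\bf Lemma 1.} {\it If {\rm (A)} holds, then
$\int_0^\infty\|\nabla h\|^2dt<\infty$, and at each time
$\int_X(Wh)\,\om^n=0$ for all holomorphic vector fields $W$.}

\medskip
{\it Proof.} Along any path of metrics in $c_1(X)$, with
$\dot g_{\bar kj}=\pl_j\pl_{\bar k}\dot\phi$, the Mabuchi energy $\nu$
satisfies by definition $\dot\nu=-V^{-1}\int_X\dot\phi\,(R-n)\,\om^n$.
As $R-n=\Delta h$ and $(\Delta\dot\phi)\,\om^n=(\om^n)^{\displaystyle\cdot}$,
this reads
\[
\dot\nu=-\frac1V\int_Xh\,(\om^n)^{\displaystyle\cdot}.
\]
Along the flow we get $\dot\nu=-V^{-1}\|\nabla h\|^2$, which gives the first
assertion. Next take the path $\sigma_s^*\om$, $s\in\mathbb R$, where
$\sigma_s$ is the group of biholomorphisms generated by $W+\overline W$.
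The Ricci potential of $\sigma_s^*\om$ is $\sigma_s^*h$, so by a change of
variables $d\nu/ds=-2V^{-1}\operatorname{Re}\,\la\dv W,h\ra$ for all $s$.
An affine function of $s$ which is bounded below has slope zero. Applying
this to $W$ and $\sqrt{-1}\,W$, and using (\ref{adj}), we obtain the second
assertion. Q.E.D.

\step Shi's estimates \cite{Sh} state that if a Ricci flow on a compact
manifold has $|Rm|\le K$ on a time interval of length $\tau$, then at the
end of the interval $|D^mRm|$ is bounded in terms of $m$, $K$, $\tau$ and
the dimension. On each interval $[t,t+1]$, our flow becomes a Ricci flow of
fixed duration after a change of time and a rescaling by factors between
$e^{-1}$ and $1$. Hence
\begin{equation}\label{shi}
\sup_X|D^mRm|+\sup_X|D^mT|\le C_m,\qquad m\ge0,\ t\ge 0 .
\end{equation}

\medskip
{\bf Lemma 2.} {\it For each $m\ge0$, the function $E_m(t)=\|D^mT\|^2$
satisfies}
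\begin{equation}\label{E}
E_m\le C_m\|\nabla h\|,\qquad E_m\le C_m\|h\|,\qquad |\dot E_m|\le C_m .
\end{equation}

{\it Proof.} Let $S=(D^*)^mD^mT$. Up to sign this is a contraction of
$D^{2m}T$, so all its covariant derivatives are bounded, by (\ref{shi}). Now
\[
E_m=\int_X(\pl_j\pl_{\bar k}h)\,S^{j\bar k}\,\om^n
=-\int_X(\pl_{\bar k}h)\,D_jS^{j\bar k}\,\om^n
=\int_Xh\,D_{\bar k}D_jS^{j\bar k}\,\om^n .
\]
Since the volume is fixed, the first two bounds follow from the
Cauchy-Schwarz inequality. By (\ref{evol}), $\dot E_m$ is the integral of a
universal polynomial in $T,DT,\dots,D^{m+2}T$, so the third follows from
(\ref{shi}). Q.E.D.

\step Fix $t$ and put $e=E_m(t)$. The third bound in (\ref{E}) gives
$E_m\ge e/2$ on the interval $[t,\,t+e/(2C_m)]$. By the first bound,
\[
\frac{E_m(t)^3}{8C_m}\ \le\ \int_t^\infty E_m^2\,d\tau
\ \le\ C_m^2\int_t^\infty\|\nabla h\|^2\,d\tau .
\]
By Lemma 1, $E_m(t)\to0$ for every $m$. Each $\|T\|_{(s)}^2$ is bounded by
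a constant times a finite sum of the $E_m$, so part 1 of Theorem 1 is
proved. Q.E.D.

\section{Part 2 of Theorem 1: decay of the Ricci potential}

From now on all the hypotheses of part 2 are in force.

\step We pass from $L^2$ bounds to pointwise bounds by a standard device
(compare \cite[Lemma 3]{PSSW}). The Ricci curvature and the diameter are
bounded and the volume is fixed. So by the Bishop-Gromov inequality there
is $\kappa>0$, independent of $t$, such that every ball of radius $r\le1$
has volume at least $\kappa r^{2n}$. By (\ref{shi}), the function $|D^mT|$
and its Lipschitz constant are bounded by some $K_m>0$. If $M$ is its
maximum, then $|D^mT|\ge M/2$ on a ball of radius $M/(2K_m)\le 1$.
Integrating $|D^mT|^2$ over this ball gives
\begin{equation}\label{sup}
\sup_X|D^mT|^{2n+2}\le C_m\,E_m .
\end{equation}
In particular $\ep(t)=\sup_X|T|$ tends to $0$, by part 1. Note that
$(1-\ep)g\le\Ric\le(1+\ep)g$ and $|\Delta h|\le n\ep$.

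\step Condition (B) is used only in the next lemma. We prove it, together
with Theorem~2, in \S4.

\bigskip
{\bf Lemma 3.} {\it We have $\liminf_{t\to\infty}\lambda_{d+1}(g(t))>1$.}

\bigskip
Choose $\delta>0$ so that this lower limit exceeds $1+2\delta$. For large
$t$,
\[
\frac{\lambda_{d+1}}{(1+\ep)^2}\ \ge\ 1+2\delta\ >\ \frac1{1-\ep}\ >\ 0,
\qquad n\ep\le2\delta .
\]
Theorem 2 applies, by Lemma 1, and gives
\begin{equation}\label{poinc}
\|\nabla h\|^2\ge(1+2\delta)\|h\|^2 .
\end{equation}
(If $h\equiv0$, this is trivial.) By (\ref{evol}),
$\pl_j\pl_{\bar k}\dot h=\pl_j\pl_{\bar k}(\Delta h+h)$, so
$\dot h=\Delta h+h+c(t)$ with $c(t)$ constant on $X$. Since $h$ has mean
zero, we find for large $t$
\begin{equation}\label{decay}
\frac{d}{dt}\|h\|^2=-2\|\nabla h\|^2+2\|h\|^2-\int_Xh^2\,\Delta h\,\om^n
\ \le\ -2\delta\|h\|^2 .
\end{equation}
Thus $\|h\|\le Ce^{-\delta t}$. By (\ref{sup}) and the second bound in
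(\ref{E}),
\begin{equation}\label{all}
\sup_X|D^mT|\le C_m\,e^{-at}\quad\hbox{for all } m,
\qquad a=\frac{\delta}{2n+2}.
\end{equation}

\step It remains to integrate in time, in the manner of Hamilton
\cite{H1}. Since $\dot g=-T$ and $\int_0^\infty\ep\,dt<\infty$, we have
$C^{-1}g(0)\le g(t)\le C\,g(0)$. Let $\hat D$ be the connection of $g(0)$,
and let $A=D-\hat D$. We claim that for every $l\ge 0$,
\begin{equation}\label{fixed}
\sup_X|\hat D^lD^mT|_{g(0)}\le C_{l,m}\,e^{-at}\quad\hbox{for all }m .
\end{equation}
For $l=0$ this is (\ref{all}). Suppose that it holds up to order $l$.
Integrating $\dot g=-T$ bounds $g$, and hence $g^{-1}$, in $C^l$.
Integrating $\dot A=\dot\Gamma$, as given by (\ref{evol}), then bounds $A$
in $C^l$. Now $\hat DD^mT-D^{m+1}T$ is a linear combination of contractions
of $A\otimes D^mT$. Applying $\hat D^l$ to it gives (\ref{fixed}) at order
$l+1$.

\medskip
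For $m=0$, (\ref{fixed}) says that $\|\dot g\|_{C^l}\le C_le^{-at}$.
Therefore $g(t)$ converges to a smooth K\"ahler metric $g(\infty)$ on
$(X,J)$, with $\|g(t)-g(\infty)\|_{C^l}\le a^{-1}C_le^{-at}$ for all $l$.
The limit is K\"ahler-Einstein because $T\to0$. This proves part 2 of
Theorem 1. Q.E.D.

\section{Upper and lower bounds for $\lambda_{d+1}$}

Both bounds come from two standard facts. The first is the min-max
principle
\begin{equation}\label{minmax}
\lambda_{d+1}=\min_{\dim\mathcal F=d+2}\ \max_{0\ne f\in\mathcal F}\
\frac{\|\nabla f\|^2}{\|f\|^2},
\end{equation}
where $\mathcal F$ runs over the complex subspaces of
$C^\infty(X,\mathbb C)$. The second is the Ricci identity for a vector
field $W$ of type $(1,0)$,
\begin{equation}\label{ricci}
\pl_{\bar k}\dv W=D_jD_{\bar k}W^j-R_{\bar kj}W^j .
\end{equation}

\medskip
{\it Proof of Theorem 2.} View $\Ric$ as an endomorphism of $T^{1,0}X$. If
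$W$ is holomorphic, (\ref{ricci}) and (\ref{adj}) give
\begin{equation}\label{div}
\nabla\dv W=-\Ric W,\qquad
\|\dv W\|^2=\la W,\Ric W\ra\ge(1-\ep)\|W\|^2 .
\end{equation}
Let $\mathcal F$ be the space of all functions
\[
f=b+c\,h+\dv W,\qquad b,c\in\mathbb C,\quad W\hbox{ holomorphic}.
\]
By (\ref{adj}), the hypothesis $\int_X(Wh)\,\om^n=0$ says both that
$\dv W\perp h$ and that $W\perp\nabla h$. Since $h$ and $\dv W$ have mean
zero, the first orthogonality gives
\begin{equation}\label{low}
\|f\|^2\ \ge\ |b|^2V+|c|^2\|h\|^2+(1-\ep)\|W\|^2 .
\end{equation}
In particular $(b,c,W)\mapsto f$ is injective, and $\dim\mathcal F=d+2$.
Since $\nabla f=c\nabla h-\Ric W$, the second orthogonality gives
\begin{equation}\label{up}
\|\nabla f\|\ \le\ \|c\nabla h-W\|+\ep\|W\|
\ \le\ (1+\ep)\big(|c|^2\|\nabla h\|^2+\|W\|^2\big)^{1/2}.
\end{equation}
Comparing the square of (\ref{up}) with (\ref{low}) term by term, we see
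that $\|\nabla f\|^2/\|f\|^2$ is bounded on $\mathcal F\setminus\{0\}$ by
the right side of (\ref{main}). Now apply (\ref{minmax}). Q.E.D.

\bigskip
{\it Proof of Lemma 3.} We use the Cheeger-Gromov compactness theorem in
the following form (combine Cheeger's injectivity radius estimate \cite{Ch}
with \cite[Theorem 2.3]{H2}). If a sequence of Riemannian metrics on a
compact connected manifold has bounded diameters, volumes bounded away from
$0$, and uniform bounds on $|D^mRm|$ for each $m\ge 0$, then a subsequence
converges in $C^\infty$ to a Riemannian metric, after pull-back by suitable
diffeomorphisms.

\step Take times $t_i\to\infty$ which realize the lower limit. By
(\ref{shi}), after passing to a subsequence, there are diffeomorphisms $F_i$
of $X$ such that $g_i=F_i^*g(t_i)$ converges in $C^\infty$ to a metric $g'$.
We have $\Ric(g')=g'$, because $\ep(t_i)\to0$.

The operator $\Delta$ is half the Laplace-Beltrami operator, so
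$\|\nabla f\|^2=\frac12\int_X|df|^2\om^n$, and the quotient in
(\ref{minmax}) depends only on the Riemannian metric. The quotients for
$g_i$ and for $g'$ agree up to a factor which tends to $1$, uniformly in
$f$. Hence
\[
\lambda_{d+1}(g(t_i))=\lambda_{d+1}(g_i)\ \longrightarrow\ \lambda_{d+1}(g'),
\]
and it suffices to show that $\lambda_{d+1}(g')>1$.

\step As observed in \cite[\S4]{PS}, the complex structures also converge
along a subsequence. Indeed, $J_i=F_i^*J$ is $g_i$-orthogonal, and so
bounded. It is $g_i$-parallel, so in a fixed real chart its first
derivatives are bilinear in $J_i$ and the Christoffel symbols of $g_i$. By
induction $J_i$ is bounded in every $C^l$, and a subsequence converges in
$C^\infty$ to a tensor $J'$. This tensor has square $-1$ and is orthogonal
and parallel for $g'$. Thus $(X,J',g')$ is a K\"ahler-Einstein manifold. By
(B), it has at most $d$ independent holomorphic vector fields.

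\step We finish with the classical computation of Matsushima \cite{Mt}, on
$(X,J',g')$. Let $\Delta f=-\lambda f$, and take $W=\nabla f$ in
(\ref{ricci}). Since $\Ric(g')=g'$ and $D_{\bar k}D_{\bar l}f$ is symmetric,
we get $(1-\lambda)\,\pl_{\bar k}f=g'^{\,j\bar l}D_jD_{\bar l}\pl_{\bar k}f$.
Pairing with $\bar\pl f$ and integrating by parts,
\[
(\lambda-1)\,\|\nabla f\|^2=\|\bar\pl\nabla f\|^2 .
\]
So $\nabla f$ is holomorphic whenever $0<\lambda\le1$. The operator
$\nabla$ is injective on functions of mean zero, so there are at most $d$
eigenvalues in $(0,1]$, counted with multiplicity. This means that
$\lambda_{d+1}(g')>1$. Q.E.D.

\section{Remarks}

$\bullet$ The proof gives a rate for $h$. Let
$\Lambda=\lambda_{d+1}(g(\infty))$. By (\ref{div}), the functions $\dv W$
provide $d$ independent eigenfunctions of $g(\infty)$ with eigenvalue $1$,
so $\Lambda$ is its smallest eigenvalue greater than $1$. Since
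$\lambda_{d+1}(g(t))\to\Lambda$, Theorem 2 and the identity in
(\ref{decay}) show that $\|h\|\le C_\eta\,e^{-(\Lambda-1-\eta)t}$ for every
$\eta>0$.

\step We used (B) only for limits which carry a K\"ahler-Einstein metric.
Accordingly, we do not reprove Theorem 3 of \cite{PS}, the estimate for
$\bar\pl$ on vector fields for arbitrary metrics of bounded geometry. The
argument above shows that Theorem 1 does not require it.

\step The bound on the diameter always holds, by a theorem of Perelman
\cite{ST}. We have kept it as a hypothesis, as in \cite{PS}, so that the
proof is independent of that theorem.

\end{document}
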